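# When is first-order rewriting confluent with the untyped λ-calculus?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition, stated on first-order terms only, for the union of β-reduction with a first-order conditional rewrite system to be confluent on all untyped λ-terms. No linearity, termination or orthogonality is assumed. When β-steps are also allowed in the evaluation of conditions, the same condition remains necessary. It is sufficient for a class containing all unconditional and all semi-closed systems. This removes the restriction on terms from a theorem of Blanqui, Kirchner and Riba. For finite terminating unconditional systems, confluence with β turns out to be decidable, and for reduced convergent systems it is equivalent to left-linearity. We also answer two questions of Blanqui, Kirchner and Riba.

## 1. Introduction

### 1.1 Setting

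We use the framework of [1]. Let $\Sigma$ be a countable set of symbols with an arity function $a:\Sigma\to\mathbb N$. Let $\Lambda$ be the set of all untyped λ-terms with constants from $\Sigma$, modulo α-conversion. In $\Lambda$, a symbol may be applied to any number of arguments. The set $\mathcal T\subseteq\Lambda$ of *first-order terms* is given by
$$t::=x\mid f\,t_1\cdots t_k\qquad(k\le a(f)).$$
It is the ordinary term algebra with one $k$-ary symbol for each pair $(f,k)$ with $k\le a(f)$.

A *first-order system* $R$ is a set of rules
$$d_1=c_1\wedge\dots\wedge d_m=c_m\ \supset\ l\to r\qquad(m\ge0).$$
All terms of a rule belong to $\mathcal T$, the left-hand side has the form $f\,l_1\cdots l_{a(f)}$, and all variables of the rule occur in $l$. These are the "algebraic systems respecting $a$" of [1]. The system is *left-linear* if every $l$ is linear, and *semi-closed* if every $c_j$ is closed.

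We write $\twoheadrightarrow$ for many-step reduction, $\leftrightarrow^*$ for conversion and $\downarrow$ for joinability. A system defines two relations on $\Lambda$, by levels. Both are empty at level $0$.

- $\to_{R_{i+1}}$ replaces a subterm $l\sigma$ by $r\sigma$ if $d_j\sigma\downarrow_{R_i}c_j\sigma$ for all $j$.
- $\to_{R(\beta)_{i+1}}$ does so if $d_j\sigma\downarrow_{\beta\cup R(\beta)_i}c_j\sigma$ for all $j$.

The unions over all levels are $\to_R$ and $\to_{R(\beta)}$. They coincide for unconditional systems.

### 1.2 Previous results

Klop [9] showed that adding a confluent rule such as $d\,x\,x\to e$ to β-reduction can destroy confluence. Breazu-Tannen and Meyer [2] gave another counterexample, related to one of Huet [7]. The known preservation theorems assume left-linearity, restrict the terms, or do both.

For unconditional systems, Müller [11] proved that confluence is preserved if $R$ is left-linear. See [13, 4] for left-linear higher-order rules. Dougherty [3] allowed non-left-linear rules on suitable sets of strongly β-normalizing terms. More recently, Férey and Jouannaud [6] and Felicissimo and Jouannaud [5] obtained criteria for non-left-linear higher-order rules, again on subsets of the terms.

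For conditional systems, the best preservation results I know are those of Blanqui, Kirchner and Riba [1]. Say that a term *respects $a$* if it contains no $f$ applied to more than $a(f)$ arguments. For a confluent first-order system $R$, they prove the following.

- If $R$ is left-linear and semi-closed, then $\to_{\beta\cup R}$ is confluent (Theorem 4.6).
- Under the same hypotheses, $\to_{\beta\cup R(\beta)}$ is confluent on *conditionally $(R,a)$-stable* sets (Theorem 5.10). All terms in such a set, and all their reducts, must respect $a$.
- Without those two hypotheses, both relations are confluent on terms having a β-normal form that respects $a$ (Theorems 4.15 and 5.12).

Both theorems about $R(\beta)$ exclude a term as simple as $\mathsf{car}\,(\mathsf{cons}\,(\lambda x.x)\,\mathsf{nil})\,y$, which applies a function stored in a list.

The conclusion of [1] asks whether semi-closure is necessary. It also asks whether level-confluence can be dropped from the versions of these results for semi-equational rewriting. To my knowledge, no necessary and sufficient criterion was known, even for unconditional systems.

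### 1.3 New results

A *variable map* is a substitution sending variables to variables. It need not be injective.

**Definition.** A first-order system $R$ has the *linear Church–Rosser property* (LCR) if, for every linear $p\in\mathcal T$, every variable map $\pi$ and every $t\in\mathcal T$,
$$p\pi\leftrightarrow_R^*t\quad\Longrightarrow\quad\text{there is } q \text{ with } p\twoheadrightarrow_Rq\ \text{ and }\ t\twoheadrightarrow_Rq\pi .$$
Here the conversion is taken within $\mathcal T$.

Thus convertible terms must be joinable in such a way that the reduction on one prescribed side never uses the equality of two variable occurrences of its starting term. Every first-order term has the form $p\pi$, so LCR implies confluence on $\mathcal T$.

**Definition.** A system is *triangular* if the conditions of each rule can be listed, exchanging sides where needed, as
$$y_1=e_1,\ \dots,\ y_k=e_k,\quad d_1=c_1,\ \dots,\ d_m=c_m,$$
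where the $y_i$ are distinct variables, $y_i$ does not occur in $e_1,\dots,e_i$, and the $c_j$ are closed.

Unconditional and semi-closed systems are triangular, whether or not they are left-linear. A condition such as $x=y$ or $y=\mathsf{snd}\,x$ is also allowed.

**Main Theorem.** *For a first-order system $R$, consider the statements:*

1. *$R$ has LCR.*
2. *$\to_{\beta\cup R}$ is confluent on $\Lambda$.*
3. *$\to_{\beta\cup R(\beta)}$ is confluent on $\Lambda$.*

*Then (1) and (2) are equivalent, and (3) implies both. If $R$ is triangular, all three are equivalent.*

The first corollary removes the restriction on terms from [1, Theorem 5.10].

**Corollary A.** *If a first-order system $R$ is left-linear and semi-closed, then $\to_{\beta\cup R(\beta)}$ is confluent on all of $\Lambda$ if and only if $\to_R$ is confluent on $\mathcal T$.*

For normalizing systems the criterion has a simple form.

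**Corollary B.** *Let $R$ be a first-order system that is confluent and weakly normalizing on $\mathcal T$. The following are equivalent.*

- *(i) $\to_{\beta\cup R}$ is confluent.*
- *(ii) The normal forms in $\mathcal T$ are closed under variable maps.*
- *(iii) Some confluent, left-linear, unconditional rewrite system on $\mathcal T$ has the same conversion and the same normal forms as $R$.*

The *linearization* $\hat t$ of $t$ replaces its variable occurrences by distinct variables.

**Corollary C.** *Let $R$ be as in Corollary B and unconditional. Then $\to_{\beta\cup R}$ is confluent if and only if $\hat l$ is reducible for every left-hand side $l$. If no left-hand side is reducible by another rule, this holds if and only if $R$ is left-linear.*

*Confluence of $\to_{\beta\cup R}$ is decidable for finite terminating unconditional first-order systems.*

Section 8 answers both questions of [1] negatively. It also shows that, without a restriction such as triangularity, no property of the relation $\to_R$ can characterize (3). Rules containing abstractions or applied variables, which some other theorems of [1] treat, are outside the scope of the Main Theorem.

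## 2. Preliminaries

Relations $\to_1$ and $\to_2$ *commute* if every peak $N\twoheadleftarrow_1M\twoheadrightarrow_2P$ can be closed as $N\twoheadrightarrow_2Q\twoheadleftarrow_1P$. We use two elementary facts.

- **(F1)** If each of two relations commutes with a third, so does their union.
- **(F2)** If $\to$ is confluent and ${\to}\subseteq{\to'}\subseteq{\leftrightarrow^*}$, then $\to'$ is confluent.

From now on, $\to_i$ abbreviates $\to_{\beta\cup R(\beta)_i}$, so that $\to_0$ is $\to_\beta$. By induction on levels, all the level relations increase with $i$ and are closed under substitution, and ${\to_R}\subseteq{\to_{R(\beta)}}$.

Fix a first-order system $R$. The set $\mathcal T$ is closed under subterms and under $\to_R$. Define two unconditional systems:
$$\begin{aligned}
U&=\{\,l\theta\to r\theta : (\vec d=\vec c\supset l\to r)\in R,\ \theta\text{ has values in }\mathcal T,\ \vec d\theta\downarrow_R\vec c\theta\,\},\\
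L&=\{\,p\to q : p\in\mathcal T\text{ is linear},\ p\to_R^+q\,\}.
\end{aligned}$$
The system $U$ is first-order and $L$ is left-linear. On $\mathcal T$ we have ${\to_U}={\to_R}$. On $\Lambda$ we have ${\to_U}\subseteq{\to_R}$ and ${\to_L}\subseteq{\twoheadrightarrow_U}$.

### Caps and aliens

A *partial application* is a λ-term $f\,M_1\cdots M_k$ with $k<a(f)$. It is not a redex, and its reducts are partial applications. An *alien* is a λ-term that is not of the form $f\,M_1\cdots M_k$ with $k\le a(f)$. Variables, abstractions and β-redexes are aliens.

Every $M\in\Lambda$ can be written as $p\tau$, where $p\in\mathcal T$ is linear and $\tau$ maps its variables to aliens. This decomposition is unique up to renaming. We call $p$ the *cap* of $M$, and the terms $\tau(y)$ the *aliens of $M$*.

A step of $\beta$, $U$, $R$ or $R(\beta)$ from $M$ is of one of two kinds.

- An *inner step* reduces one alien occurrence of $M$. The result of reducing that alien need not be an alien.
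- A *cap step* contracts a rule instance $l\sigma$ at a function node of the cap. The aliens of the result are among those of $M$.

Let $h$ map a set $\mathcal A$ of aliens to variables. If all aliens of $M$ are in $\mathcal A$, let $h(M)\in\mathcal T$ be obtained by replacing each by its image. For $s\in\mathcal T$ we have $h(s\sigma)=s(h\circ\sigma)$. So if a cap step $M\to N$ contracts $l\sigma$, then $h(N)$ is obtained from $h(M)$ by replacing $l(h\circ\sigma)$ with $r(h\circ\sigma)$. Since $U$ is unconditional, this gives:

- **(C1)** If $M\to_UN$ is a cap step, then $h(M)\to_Uh(N)$.
- **(C2)** Every cap step of $U$ has the form $s\tau\to_Us'\tau$, where $s\to_Us'$ in $\mathcal T$ and $\tau$ maps variables to aliens. For any other substitution $\tau'$, the step $s\tau'\to_Us'\tau'$ is also a cap step.

For the first assertion of (C2), take $h$ injective in (C1).

## 3. A commutation lemma

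In this section only, rules may be more general. Left-hand sides are non-variable terms of the grammar $t::=x\mid f\,t_1\cdots t_k$, with no bound on $k$. Right-hand sides and conditions are arbitrary λ-terms whose free variables occur in the left-hand side. Call such systems *general*.

Let $\Rightarrow$ be Tait–Martin-Löf parallel β-reduction, and let $M^\bullet$ be the complete development of all β-redexes of $M$. We use the following standard facts [12]:

- $\Rightarrow$ is reflexive and ${\to_\beta}\subseteq{\Rightarrow}\subseteq{\twoheadrightarrow_\beta}$.
- If $\sigma\Rightarrow\sigma'$ pointwise, then $M\sigma\Rightarrow M\sigma'$.
- If $M\Rightarrow N$, then $N\Rightarrow M^\bullet$.

Parallel reduction is used to resynchronize copies of a term in [1, Proposition 5.4]. We use it in the same way. Part (b) below is Müller's argument [11].

**Lemma 1.** *Let $R$ be a general system.*

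*(a) $\to_\beta$ commutes with $\to_{\beta\cup R(\beta)}$.*

*(b) If $R$ is unconditional and left-linear, then $\to_\beta$ commutes with $\to_R$.*

*Proof.* (a) We prove
$$N\Leftarrow M\to_iP\quad\Longrightarrow\quad N\twoheadrightarrow_iQ\Leftarrow P\ \text{ for some }Q.\tag{$*$}$$
Iterating $(*)$ gives the same statement for $M\twoheadrightarrow_iP$. A second iteration gives commutation.

We use induction on $i$, and then on $M$. If $M\to_\beta P$, take $Q=M^\bullet$. Otherwise $i\ge1$ and the step applies a rule.

Suppose it is a root step $l\sigma\to r\sigma$. Put $\sigma^\bullet(x)=\sigma(x)^\bullet$. The shape of $l$ gives $M^\bullet=l\sigma^\bullet$, so $N\Rightarrow l\sigma^\bullet$. For each condition $d=c$ there is $V$ with $d\sigma\twoheadrightarrow_{i-1}V\twoheadleftarrow_{i-1}c\sigma$. Since $d\sigma\Rightarrow d\sigma^\bullet$ and $c\sigma\Rightarrow c\sigma^\bullet$, the hypothesis for $i-1$ gives
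$$d\sigma^\bullet\twoheadrightarrow_{i-1}V_1\Leftarrow V\Rightarrow V_2\twoheadleftarrow_{i-1}c\sigma^\bullet .$$
Both $V_1$ and $V_2$ β-reduce to $V^\bullet$, so the conditions hold for $\sigma^\bullet$. Hence $N\twoheadrightarrow_\beta l\sigma^\bullet\to_ir\sigma^\bullet\Leftarrow r\sigma$.

Suppose the step is below the root. If $M\Rightarrow N$ does not contract a root β-redex, apply the induction hypothesis to the immediate subterm containing the step. Otherwise $M=(\lambda x.M_1)M_2$, $N=N_1[N_2/x]$ and $P=(\lambda x.P_1)P_2$, where $M_k\Rightarrow N_k$, and $M_k=P_k$ or $M_k\to_iP_k$. By induction $N_k\twoheadrightarrow_iQ_k\Leftarrow P_k$. Take $Q=Q_1[Q_2/x]$.

(b) Prove $(*)$ with $\to_R$ in place of $\to_i$. In the root case, linearity gives $N=l\sigma'$ with $\sigma\Rightarrow\sigma'$, and we take $Q=r\sigma'$. The cases below the root are unchanged. ∎

The lemma has a consequence of independent interest. Call a term *confluent* if any two of its reducts are joinable.

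**Proposition 2.** *For every general system, the set of terms confluent for $\to_{\beta\cup R(\beta)}$ is closed under β-conversion.*

*Proof.* Reducts of confluent terms are confluent. Conversely, let $M\twoheadrightarrow_\beta N$ with $N$ confluent, and let $P_1,P_2$ be reducts of $M$. By Lemma 1(a), each $P_k$ β-reduces to a reduct of $N$. These two reducts are joinable. ∎

This generalizes [1, Theorem 5.12]. For a first-order system, the β-normal terms respecting $a$ are closed under rule steps, and under passing from a subterm $l\sigma$ to its instantiated conditions. By induction on levels, $\to_{\beta\cup R(\beta)}$ and $\to_R$ coincide on these terms. Proposition 2 then transfers their confluence to their β-expansions.

## 4. From first-order terms to λ-terms

We return to a first-order system $R$. This section involves no β-steps, and unlabelled arrows denote $U$-reduction. The use of ranks and of non-collapsing aliens comes from proofs of Toyama's theorem [14, 10]. Compare also Kahrs's theorem on currying [8].

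**Proposition 3.** *If $R$ has LCR, then $\to_U$ is confluent on $\Lambda$, and*
$$M\leftrightarrow_U^*N\quad\Longrightarrow\quad M\twoheadrightarrow_LQ\twoheadleftarrow_UN\ \text{ for some }Q.$$

*Proof.* Define the *rank* $\rho$ as follows. For $k\le a(f)$, put
$$\rho(f\,M_1\cdots M_k)=\max(0,\rho(M_1),\dots,\rho(M_k)).$$
For aliens, put
$$\rho(x)=1,\qquad\rho(\lambda x.M)=1+\rho(M),\qquad\rho(MN)=1+\max(\rho(M),\rho(N)).$$
An application $MN$ is a non-alien exactly when $M$ is a partial application. Its rank is then $\max(\rho(M),\rho(N))$.

For $s\in\mathcal T$, the rank of $s\sigma$ is the maximum of the ranks of $\sigma(x)$ for $x$ in $s$. Hence root steps do not increase rank. By induction on the context, no step does. An alien is never a $U$-redex. So a step from an alien to a non-alien has the form $MN\to M'N$ with $M'$ a partial application, and it strictly decreases rank.

Call an alien *rigid* if all its reducts are aliens. Call a term *settled* if all its aliens are rigid. Reducts of settled terms are settled. A *settlement* of $M$ is obtained by replacing each alien occurrence of $M$ by a settled reduct of that alien. It is a settled reduct of $M$. Every term has a settlement, by induction on rank, because a non-rigid alien reduces to a term of smaller rank.

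We prove the following for all $M$, by induction on rank:

> $\Phi(M)$: if $M\twoheadrightarrow Z_1$ and $M\twoheadrightarrow Z_2$, then $Z_1\twoheadrightarrow_LQ\twoheadleftarrow Z_2$ for some $Q$.

Assume $\Phi$ for all terms of rank less than $n$.

**Step 1: aliens of rank $n$.** Variables are trivial, and abstractions follow from the induction hypothesis. Let $MN$ be an alien with reducts $Z_1,Z_2$. No root step is possible until the function part has become a partial application. Hence, for $k=1,2$, there are reductions
$$M\twoheadrightarrow M_k,\qquad N\twoheadrightarrow N_k,\qquad M_kN_k\twoheadrightarrow Z_k,$$
such that either $Z_k=M_kN_k$ or $\rho(M_kN_k)<n$.

By $\Phi(M)$ and $\Phi(N)$, there is $Q_0$ with $M_1N_1\twoheadrightarrow_LQ_0\twoheadleftarrow M_2N_2$.

There is then $Q_1$ with $Q_0\twoheadrightarrow_LQ_1\twoheadleftarrow Z_2$. If $Z_2=M_2N_2$, take $Q_1=Q_0$. Otherwise use $\Phi(M_2N_2)$.

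Finally, there is $Q$ with $Z_1\twoheadrightarrow_LQ\twoheadleftarrow Q_1$. If $Z_1=M_1N_1$, take $Q=Q_1$. Otherwise use $\Phi(M_1N_1)$. This proves $\Phi(MN)$.

**Step 2: abstraction.** All aliens of rank at most $n$ now satisfy $\Phi$, and so are confluent. Joinability is therefore an equivalence relation on the rigid ones, and finitely many members of a class have a common reduct. Let $h$ assign a distinct variable to each class. An inner step from a settled term does not change its image under $h$. With (C1), this gives, for terms of rank at most $n$:
$$W\text{ settled and }W\twoheadrightarrow W'\quad\Longrightarrow\quad h(W)\twoheadrightarrow_Rh(W').\tag{4.1}$$

We claim that if $\rho(M)\le n$ and $M\twoheadrightarrow N$, then any settlements $M'$ of $M$ and $N'$ of $N$ satisfy
$$h(M')\leftrightarrow_R^*h(N').\tag{4.2}$$
For $M=N$, two settled reducts of the same alien have a common reduct, so (4.1) applies at each alien occurrence. It therefore suffices to find one suitable pair of settlements for each single step $M\to N$. For an inner step, any settlement of $N$ is also one of $M$. For a cap step, write it as $s\tau\to s'\tau$ by (C2). Choose a settled reduct $\tau'(x)$ of each $\tau(x)$, and apply (C1) to $s\tau'\to s'\tau'$. This proves (4.2).

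**Step 3: arbitrary terms of rank $n$.** Let $Z_1\twoheadleftarrow M\twoheadrightarrow Z_2$. Every alien of rank at most $n$ has a settled $L$-reduct: apply $\Phi$ to the alien itself and one of its settled reducts. So there are settlements $W_k$ of $Z_k$ with $Z_1\twoheadrightarrow_LW_1$ and $Z_2\twoheadrightarrow W_2$.

Write $W_1=p\tau$ with $p$ its cap, and put $\pi=h\circ\tau$. By (4.2), $p\pi\leftrightarrow_R^*h(W_2)$. LCR gives $q$ with
$$p\twoheadrightarrow_Rq,\qquad h(W_2)\twoheadrightarrow_Rq\pi.$$
For each variable $x$ of $h(W_2)$, let $\zeta(x)$ be a common reduct of the aliens of $W_2$ in the class named $x$. Then
$$W_1\twoheadrightarrow_Lq\tau,\qquad W_2\twoheadrightarrow h(W_2)\zeta\twoheadrightarrow q\pi\zeta .$$
For each variable $y$ of $q$, the aliens $\tau(y)$ and $\zeta(\pi(y))$ are in the same class. Apply $\Phi(\tau(y))$ to $\tau(y)$ and a common reduct of the two. This gives $\tau'(y)$ with $\tau(y)\twoheadrightarrow_L\tau'(y)\twoheadleftarrow\zeta(\pi(y))$. Thus $Z_1\twoheadrightarrow_Lq\tau'\twoheadleftarrow Z_2$, which completes the induction.

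Property $\Phi$ implies confluence. If $M\leftrightarrow_U^*N$, apply $\Phi(M)$ to $M$ and a common reduct of $M$ and $N$. ∎

**Lemma 4.** *If $R$ has LCR, then ${\to_R}\subseteq{\leftrightarrow_U^*}$ on $\Lambda$.*

*Proof.* By confluence of $U$, we can define $h$ as above on all rigid aliens, and (4.1) holds at every rank. We use induction on the level of a step $l\sigma\to_Rr\sigma$. The induction hypothesis gives $d\sigma\leftrightarrow_U^*c\sigma$ for each condition $d=c$.

For $x$ in $l$, choose a settled reduct $\sigma'(x)$ of $\sigma(x)$, and put $\theta=h\circ\sigma'$. The terms $d\sigma'$ and $c\sigma'$ are settled and joinable. By (4.1), $d\theta\downarrow_Rc\theta$. Hence $l\theta\to r\theta$ is a rule of $U$.

Let $\zeta$ choose a common reduct for the aliens of each class that occur in the terms $\sigma'(x)$. Then $\sigma(x)\twoheadrightarrow\theta(x)\zeta$, and so $l\sigma\twoheadrightarrow l\theta\zeta\to r\theta\zeta\twoheadleftarrow r\sigma$. ∎

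## 5. Sufficiency

Assume throughout this section that $R$ has LCR. Write $\approx$ for $\leftrightarrow^*_{\beta\cup U}$.

**Proposition 5.** *$\to_{\beta\cup U}$ is confluent on $\Lambda$.*

*Proof.* Since ${\to_L}\subseteq{\twoheadrightarrow_U}$, Proposition 3 shows that $L$ commutes with $U$. By Lemma 1(b), $L$ commutes with $\beta$. So $L$ commutes with $\beta\cup U$, by (F1). By Lemma 1(a) applied to $U$, the relation $\beta$ also commutes with $\beta\cup U$. Therefore $\beta\cup L$ commutes with $\beta\cup U$.

Write $M\preceq N$ if $M\twoheadrightarrow_{\beta\cup L}Q\twoheadleftarrow_{\beta\cup U}N$ for some $Q$. This relation is reflexive, and the commutation just proved makes it transitive. It clearly contains $\to_\beta$ and $\leftarrow_{\beta\cup U}$. It contains $\to_U$ by Proposition 3. Hence it contains $\approx$, and convertible terms are $(\beta\cup U)$-joinable. ∎

By Lemma 4, ${\to_{\beta\cup U}}\subseteq{\to_{\beta\cup R}}\subseteq{\approx}$. So (F2) proves **(1) ⇒ (2)**.

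For $R(\beta)$, we show that a condition with a closed side depends only on a finite first-order part of a reduct of the substitution. For the rest of this section, unlabelled arrows and the word "reduct" refer to $\beta\cup U$.

**Lemma 6.** *Let $d_j,c_j\in\mathcal T$ for $1\le j\le m$, with $c_j$ closed and $d_j\sigma\approx c_j$. Let $X$ be a finite set of variables containing those of the $d_j$. There are a substitution $\theta$ with values in $\mathcal T$ and a substitution $\tau$ such that*
$$\sigma(x)\twoheadrightarrow\theta(x)\tau\quad(x\in X),\qquad d_j\theta\downarrow_Rc_j\quad(1\le j\le m).$$

*Proof.* Fix a closed $c\in\mathcal T$. Call $M$ *$c$-good* if its cap $p$ satisfies $p\leftrightarrow_R^*c$ in $\mathcal T$. Let $M^\circ$ be obtained by replacing all aliens of $M$ by one fixed variable.

*(i) $M$ is $c$-good if and only if $M^\circ\leftrightarrow_R^*c$.*

We have $M^\circ=p\pi$ for a variable map $\pi$, so the forward implication follows by substitution. Conversely, LCR gives $p\twoheadrightarrow_Rq$ and $c\twoheadrightarrow_Rq\pi$. Reducts of $c$ are closed, so $q=q\pi$.

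*(ii) Reducts of $c$-good terms are $c$-good. If $M\to N$ is a cap step and $N$ is $c$-good, then so is $M$.*

For cap steps, both directions follow from (i) and (C1). After an inner step, the new cap is an instance of the old one.

Write $M\rightsquigarrow M'$ if $M'$ is obtained by replacing each alien occurrence of $M$ by one of its reducts.

*(iii) If $M$ has a $c$-good reduct, then $M\rightsquigarrow M'$ for some $c$-good $M'$.*

We use induction on the length of the reduction. Length zero is trivial. Otherwise let the first step be $M\to N$. By induction, $N\rightsquigarrow N'$ with $N'$ $c$-good. If the step is inner, then $M\rightsquigarrow N'$.

If it is a cap step, write $M=s\tau$ and $N=s'\tau$ by (C2). Then $N'$ is obtained from $s'$ by replacing each occurrence of each variable $x$ by some reduct of $\tau(x)$. By Proposition 5, these finitely many terms and $\tau(x)$ have a common reduct $\tau'(x)$. The term $s'\tau'$ is a reduct of $N'$, so it is $c$-good. Since $s\tau'\to s'\tau'$ is a cap step, $s\tau'$ is $c$-good too. As $M\rightsquigarrow s\tau'$, this proves (iii).

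By Proposition 5, $d_j\sigma$ and $c_j$ have a common reduct, which is $c_j$-good by (ii). By (iii), we obtain a $c_j$-good term from $d_j$ by replacing each occurrence of each $x$ by some reduct of $\sigma(x)$. Let $\sigma'(x)$ be a common reduct of $\sigma(x)$ and all these terms, over all $j$. By (ii), each $d_j\sigma'$ is $c_j$-good.

Write $\sigma'(x)=\theta(x)\tau$, where the $\theta(x)$ are the caps, chosen with disjoint variables. Then $d_j\theta$ is an instance of the cap of $d_j\sigma'$. Hence $d_j\theta\leftrightarrow_R^*c_j$, and confluence on $\mathcal T$ finishes the proof. ∎

**Proposition 7.** *If $R$ is also triangular, then ${\to_{R(\beta)}}\subseteq{\approx}$.*

*Proof.* We use induction on the level of a step $l\sigma\to_{R(\beta)}r\sigma$. List the conditions as in the definition of triangularity. The induction hypothesis gives
$$\sigma(y_i)\approx e_i\sigma,\qquad d_j\sigma\approx c_j .$$
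Define $\mu(y_i)=e_i\mu$ recursively on $i$, and let $\mu$ fix all other variables. This is well defined because $e_i$ contains no $y_{i'}$ with $i'\ge i$. By induction on $i$, we have $\mu(x)\sigma\approx\sigma(x)$ for every $x$. In particular, $(d_j\mu)\sigma\approx c_j$.

Apply Lemma 6 to the terms $d_j\mu$, with $X$ the variables of $l$. We obtain $\theta$ and $\tau$ with $d_j\mu\theta\downarrow_Rc_j$. Also $y_i\mu\theta=e_i\mu\theta$. Thus $l\mu\theta\to r\mu\theta$ belongs to $U$, and
$$l\sigma\approx l\mu\sigma\twoheadrightarrow l\mu\theta\tau\to_Ur\mu\theta\tau\twoheadleftarrow r\mu\sigma\approx r\sigma.\qquad∎$$

Propositions 5 and 7, with (F2), prove **(1) ⇒ (3)** for triangular systems.

## 6. Necessity

Now let $R$ be any first-order system. We turn an arbitrary failure of LCR into a counterexample to confluence.

Let $h$ map a set $\mathcal A$ of aliens to variables. Call $(\mathcal A,h)$ *$i$-invariant* if $M\in\mathcal A$ and $M\to_iM'$ imply $M'\in\mathcal A$ and $h(M')=h(M)$.

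**Lemma 8.** *Let $(\mathcal A,h)$ be $i$-invariant, and let all aliens of $M$ be in $\mathcal A$. Suppose that either*

*(a) $M\twoheadrightarrow_iN$, or*

*(b) $M\to_{i+1}N$ is a cap step.*

*Then all aliens of $N$ are in $\mathcal A$, and $h(M)\twoheadrightarrow_Rh(N)$.*

*Proof.* We use induction on $i$. Note that $i$-invariance implies invariance at all lower levels.

For (a), it suffices to treat one step. An inner step keeps the aliens in $\mathcal A$ and does not change the image under $h$. A cap step is possible only if $i\ge1$, and is then covered by (b) for $i-1$.

For (b), let $l\sigma$ be the redex and put $\theta=h\circ\sigma$. For each condition $d=c$, the terms $d\sigma$ and $c\sigma$ have their aliens in $\mathcal A$ and are $\to_i$-joinable. By (a), $d\theta\downarrow_Rc\theta$. Hence $l\theta\to_Rr\theta$, and so $h(M)\to_Rh(N)$. ∎

**Proposition 9.** *If $R$ does not have LCR, there are two terms that are convertible by $\beta\cup U$ but not joinable by $\beta\cup R(\beta)$.*

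*Proof.* Choose a linear $p$, a variable map $\pi$ and a term $t$ such that $p\pi\leftrightarrow_R^*t$ in $\mathcal T$, but
$$\text{there is no }q\text{ with }p\twoheadrightarrow_Rq\text{ and }t\twoheadrightarrow_Rq\pi.\tag{6.1}$$
Let $y_1,\dots,y_n$ be the variables of $p$, and put $x_j=\pi(y_j)$. Let $X$ be the set of variables of $p\pi$ and $t$. Choose $z\notin X$, and two disjoint infinite sets of variables $V,W$ avoiding $X\cup\{z\}$. The letters $v$ and $w$ range over $V$ and $W$ respectively.

**The terms.** Put
$$T_j(M,N)=x_j\,N\cdots N\,M\,N\cdots N,$$
with $n$ arguments, of which the $j$-th is $M$. Define
$$\begin{aligned}
D&=\lambda v.\lambda w.\ z\,\bigl(p[\,y_j:=T_j(w,\,v\,v\,w)\,]_{j\le n}\bigr),\\
C&=D\,D,\\
A&=(\lambda w.\,C\,(w\,w))\,(\lambda w.\,C\,(w\,w)),\\
B&=z\,(t\tau),
\end{aligned}$$
where $\tau(x)=x\,(CA)\cdots(CA)$, with $n$ arguments, for $x\in X$.

The use of two nested fixed points is Klop's [9]. The terms $T_j$ extend it to an arbitrary failure of LCR. They reproduce the identifications made by $\pi$ when their two arguments agree, and they stay distinct when the arguments cannot be joined.

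We have $A\to_\beta CA$ and
$$CA\twoheadrightarrow_\beta z\,\bigl(p[\,y_j:=T_j(A,CA)\,]_j\bigr)\twoheadrightarrow_\beta z\,(p\pi\tau)\leftrightarrow_U^*B .$$
Thus $A$, $CA$ and $B$ are convertible by $\beta\cup U$. It follows that $CB$ and $B$ are convertible. We show that they have no common reduct. In the rest of the proof, "reduct" refers to $\beta\cup R(\beta)$.

**A grammar.** Define sets of terms $\mathcal P,\mathcal G,\mathcal F,\mathcal H,\mathcal K_1,\dots,\mathcal K_n,\mathcal E$ by simultaneous induction:
$$\begin{aligned}
P&::=w\mid\text{any reduct of }B,\\
G&::=F\,P\mid z\,E,\\
F&::=H\,H\mid\lambda w.G,\\
H&::=v\mid\lambda v.F,\\
K_j&::=x_j\,G\cdots G\,P\,G\cdots G\qquad(n\text{ arguments, }P\text{ in position }j).
\end{aligned}$$
Repeated letters denote independent choices. A member $E$ of $\mathcal E$ is obtained from any $q$ with $p\twoheadrightarrow_Rq$ by replacing each occurrence of each $y_j$, independently, by a member of $\mathcal K_j$.

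We have $v\,v\,w\in\mathcal G$, so $T_j(w,v\,v\,w)\in\mathcal K_j$. It follows in turn that $D\in\mathcal H$, $C\in\mathcal F$ and $CB\in\mathcal G$. Since $\mathcal P$ contains all reducts of $B$, the next two claims finish the proof.

**Claim 1: $\mathcal P\cap\mathcal G=\emptyset$.**

Let $\mathcal A_0$ consist of all terms $x\,M_1\cdots M_n$ with $x\in X$, and let $h_0$ return the head variable. This pair is $i$-invariant for every $i$, and $h_0(t\tau)=t$. By Lemma 8(a), every reduct of $B$ has the form $z\,N$ with $t\twoheadrightarrow_Rh_0(N)$.

Suppose that such a term belongs to $\mathcal G$. Since $z\notin\mathcal F$, we must have $N\in\mathcal E$. Then $h_0(N)=q\pi$ for some $q$ with $p\twoheadrightarrow_Rq$, contradicting (6.1). Finally, no variable belongs to $\mathcal G$. This proves Claim 1.

By Claim 1, the sets $\mathcal K_j$ are pairwise disjoint. Indeed, the $j$-th argument of a member of $\mathcal K_j$ is in $\mathcal P$, while that of a member of any other $\mathcal K_{j'}$ is in $\mathcal G$. We can therefore define $h$ on the set of aliens $\mathcal K=\bigcup_j\mathcal K_j$ by sending $\mathcal K_j$ to $y_j$. Then
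$$\mathcal E=\{M:\text{all aliens of }M\text{ are in }\mathcal K\text{ and }p\twoheadrightarrow_Rh(M)\}.\tag{6.2}$$

**Claim 2: each set of the grammar is closed under $\to_i$, for every $i$.**

Each set is closed under substituting a member of $\mathcal P$ for a variable of $W$, or a member of $\mathcal H$ for a variable of $V$. This follows by induction on the grammar. Reducts of $B$ have no free variables in $V\cup W$, and bound variables can be renamed within $V$ or $W$.

We prove the claim by induction on $i$, and then on the derivation of the term in the grammar. The set $\mathcal P$ is closed by definition.

No member of $\mathcal G,\mathcal F,\mathcal H$ or $\mathcal K_j$ has a symbol of $\Sigma$ at its head. So a step from such a term either occurs within a component of its production, or contracts a root β-redex $(\lambda w.G)P$ or $(\lambda v.F)H$. The first case follows from the inner induction hypothesis. In the second, the result is $G[P/w]\in\mathcal G$ or $F[H/v]\in\mathcal F$, as required.

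For a member of $\mathcal E$, an inner step is covered by the inner induction hypothesis. A cap step requires $i\ge1$. By the outer induction hypothesis, each $\mathcal K_j$ is closed under $\to_{i-1}$, so $(\mathcal K,h)$ is $(i-1)$-invariant. Lemma 8(b) and (6.2) show that the result lies in $\mathcal E$. ∎

Both $\to_{\beta\cup R}$ and $\to_{\beta\cup R(\beta)}$ contain $\to_{\beta\cup U}$ and are contained in $\to_{\beta\cup R(\beta)}$. So Proposition 9 proves **(2) ⇒ (1)** and **(3) ⇒ (1)**. This completes the proof of the Main Theorem.

## 7. Proofs of the corollaries

**Proof of Corollary A.** Let $R$ be left-linear and semi-closed. For $s\in\mathcal T$ and a variable map $\pi$, we prove by induction on $i$ that
$$s\pi\to_{R_i}u\quad\Longrightarrow\quad s\to_{R_i}s'\text{ for some }s'\text{ with }s'\pi=u.\tag{7.1}$$
Let $l\theta$ be the contracted redex. Since $l$ is linear and $\pi$ is a variable map, the corresponding subterm of $s$ is $l\theta'$ with $\theta'\pi=\theta$. For each condition $d=c$, there is a closed $e$ with $d\theta'\pi\twoheadrightarrow_{R_{i-1}}e\twoheadleftarrow_{R_{i-1}}c$. By induction, $d\theta'\twoheadrightarrow_{R_{i-1}}e'$ with $e'\pi=e$. Since $e$ is closed, $e'=e$. So the rule applies to $l\theta'$, proving (7.1).

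If $R$ is confluent on $\mathcal T$ and $p\pi\leftrightarrow_R^*t$, choose a common reduct and lift the reduction from $p\pi$ by (7.1). This gives LCR. Conversely, LCR implies confluence on $\mathcal T$. Since $R$ is triangular, the Main Theorem applies. ∎

**Proof of Corollary B.** By the Main Theorem, (i) is equivalent to LCR.

*(i) ⇒ (ii).* Let $u$ be normal and let $\pi$ be a variable map. Then $\hat u$ is normal, and $u\pi=\hat u\pi'$ for a variable map $\pi'$. Let $t$ be the normal form of $u\pi$. In LCR for $\hat u,\pi',t$, the only possible $q$ is $\hat u$. So $t\twoheadrightarrow_Ru\pi$, and $u\pi=t$ is normal.

*(ii) ⇒ (i) and (iii).* Let $p$ be linear, with normal form $q$. By (ii), $q\pi$ is the normal form of $p\pi$. Every term convertible to $p\pi$ reduces to it, which gives LCR. Moreover, every first-order term $p\pi$ reaches its $R$-normal form by $L$-reduction. Since ${\to_L}\subseteq{\to_R^+}$, the system $L$ satisfies (iii).

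*(iii) ⇒ (ii).* Whether a linear left-hand side matches a term does not depend on the names of that term's variables. ∎

**Proof of Corollary C.** Each left-hand side $l$ is reducible and is the image of $\hat l$ under a variable map. So (ii) implies that $\hat l$ is reducible. Conversely, if $u\pi$ contains an instance of $l$, then $u$ contains an instance of $\hat l$. Thus reducibility of every $\hat l$ implies (ii).

Suppose that no left-hand side is reducible by another rule. Then $\hat l$ can be reducible only by the rule for $l$ itself. The two terms have the same size, so this requires $\hat l$ to be an instance of $l$ under a variable map. That happens exactly when $l$ is linear.

For a finite terminating system, confluence on $\mathcal T$ is decidable by testing the critical pairs [7]. It is necessary for confluence with β. When it holds, it remains only to test the finitely many terms $\hat l$ for reducibility. ∎

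## 8. Sharpness and two questions from [1]

### 8.1 Semi-closure and left-linearity are not necessary

Suppose that every first-order step is reversible, meaning that $s\to_Rt$ implies $t\twoheadrightarrow_Rs$. Then LCR holds with $q=p$. Hence $\to_{\beta\cup R}$ and $\to_{\beta\cup R(\beta)}$ are confluent on all terms for the triangular system
$$x=y\supset f\,x\,y\to g\,x\,y,\qquad x=y\supset g\,x\,y\to f\,x\,y .$$
The same holds for the unconditional system $\{f\,x\,x\to g\,x\,x,\ g\,x\,x\to f\,x\,x\}$. By Corollary C, deleting either rule of the latter destroys confluence with β.

Neither system has the same conversion on $\mathcal T$ as any confluent, left-linear, semi-closed first-order system. For distinct variables $y_1,y_2$, each of $f\,y_1\,y_2$ and $g\,y_1\,y_2$ is convertible only to itself. In such a system, (7.1) would therefore force each of $f\,x\,x$ and $g\,x\,x$ to reduce only to itself, although they are convertible.

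So semi-closure is not necessary, even up to this equivalence. For weakly normalizing systems, in contrast, Corollary B shows that confluence with β forces equivalence with a left-linear unconditional system.

### 8.2 Triangularity cannot simply be omitted

Let $s$ be unary, let $0$ and $1$ be constants, and put
$$Y=(\lambda x.\,s\,(x\,x))\,(\lambda x.\,s\,(x\,x)),\qquad\text{so that }Y\to_\beta s\,Y.$$
Consider the rules
$$x=s\,x\supset f\,x\to0,\qquad x=s\,x\supset f\,x\to1 .$$
No term $M$ equals $s\,M$. By induction on levels, $\to_R$ is therefore empty, and LCR holds. But $f\,Y$ rewrites by $R(\beta)$ to both normal forms $0$ and $1$.

This system has the same relation $\to_R$ as the empty system, which satisfies (3). Hence no property of $\to_R$ characterizes (3) for all first-order systems. Likewise, [1, Example 5.2] shows that Corollary A fails if the rules need not be first-order.

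### 8.3 Level-confluence cannot be dropped for semi-equational rewriting

Semi-equational rewriting is defined as in Section 1.1, with conversion in place of joinability. The conclusion of [1] states that its preservation results extend to this setting if every level $\to_{R_i}$ is confluent, and asks whether this assumption can be dropped.

**Proposition 10.** *There is a finite, left-linear, semi-closed first-order system whose semi-equational relation is confluent on $\Lambda$, but whose union with β is not confluent. This holds whether or not β-steps are allowed in conditions.*

*Proof.* We hide the example of [2] inside conditions. Let $m$ be binary and $g,k,s$ unary. Let $S$ be the semi-equational system
$$\begin{array}{lll}
g\,x\to m\,x\,x,\quad&g\,x\to0,\quad&m\,x\,y=0\supset m\,x\,y\to0,\\
k\,x\to m\,(s\,x)\,x,\quad&k\,x\to1,\quad&m\,x\,y=1\supset m\,x\,y\to1 .
\end{array}$$
Compare it with the unconditional system
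$$S'=\{\,g\,x\to0,\quad k\,x\to1,\quad m\,x\,x\to0,\quad m\,(s\,x)\,x\to1\,\}.$$

Every $S'$-step decreases size. There are no critical pairs, so two distinct redexes are disjoint, or one lies in the substitution part of the other. In the second case, the peak is closed by reducing the remaining copies of the inner redex and then contracting the outer one. By Newman's lemma, $S'$ is confluent on $\Lambda$.

We have ${\to_{S'}}\subseteq{\to_S}$, because the conversions
$$m\,M\,M\leftarrow g\,M\to0,\qquad m\,(s\,M)\,M\leftarrow k\,M\to1$$
establish the required conditions.

Also ${\to_S}\subseteq{\leftrightarrow_{S'}^*}$, by induction on levels. This is immediate for the unconditional rules. For each conditional rule, the condition says that its two sides are convertible at the previous level. By (F2), $S$ is confluent.

With β-reduction, however,
$$0\leftarrow g\,Y\to m\,Y\,Y\to_\beta m\,(s\,Y)\,Y\leftarrow k\,Y\to1$$
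converts two distinct normal forms. ∎

All terms obtained from $g\,Y$ and $k\,Y$ by reductions and by taking subterms respect the arities, even if the conditions are ignored. So the failure already occurs on a conditionally stable set in the sense of [1].

## References

1. F. Blanqui, C. Kirchner, C. Riba. On the confluence of lambda-calculus with conditional rewriting. *Theoretical Computer Science* 411 (2010). arXiv:1109.4353.
2. V. Breazu-Tannen, A. R. Meyer. Computable values can be classical. *POPL*, 1987.
3. D. J. Dougherty. Adding algebraic rewriting to the untyped lambda calculus. *Information and Computation* 101 (1992).
4. G. Dowek, G. Férey, J.-P. Jouannaud, J. Liu. Confluence of left-linear higher-order rewrite theories by checking their nested critical pairs. *Mathematical Structures in Computer Science* 32 (2022).
5. T. Felicissimo, J.-P. Jouannaud. Sort-based confluence criteria for non-left-linear higher-order rewriting. *CADE*, 2025.
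6. G. Férey, J.-P. Jouannaud. Confluence in non-left-linear untyped higher-order rewrite theories. *PPDP*, 2021.
7. G. Huet. Confluent reductions: abstract properties and applications to term rewriting systems. *Journal of the ACM* 27 (1980).
8. S. Kahrs. Confluence of curried term-rewriting systems. *Journal of Symbolic Computation* 19 (1995).
9. J. W. Klop. *Combinatory Reduction Systems*. Mathematical Centre Tracts 127, 1980.
10. J. W. Klop, A. Middeldorp, Y. Toyama, R. de Vrijer. Modularity of confluence: a simplified proof. *Information Processing Letters* 49 (1994).
11. F. Müller. Confluence of the lambda calculus with left-linear algebraic rewriting. *Information Processing Letters* 41 (1992).
12. M. Takahashi. Parallel reductions in λ-calculus. *Information and Computation* 118 (1995).
13. V. van Oostrom, F. van Raamsdonk. Weak orthogonality implies confluence: the higher-order case. *LFCS*, 1994.
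14. Y. Toyama. On the Church–Rosser property for the direct sum of term rewriting systems. *Journal of the ACM* 34 (1987).
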